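\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\eps{\varepsilon}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\calo{\mathcal O}
\DeclareMathOperator\mult{mult}

\begin{document}

\title{On the small Seshadri constants attained by\\ adjoint line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Demailly \cite{Dem} attached to an ample line bundle numerical invariants that
measure its positivity near given points; see \cite[Chapter 5]{PAG} for
background. We use the following notation.

\medskip
For an ample line bundle $N$ on a smooth projective variety $X$ and distinct
points $x_1,\dots,x_r\in X$, the \emph{Seshadri constant} is
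$$
   \eps(N;x_1,\dots,x_r)=\inf_C\frac{N\cdot C}{\sum_i\mult_{x_i}C}\ ,
$$
where $C$ runs over the irreducible curves containing at least one $x_i$. We
call $N$ \emph{adjoint} if $N=K_X+L$ with $L$ nef.
\medskip

Bauer and Szemberg \cite{BS} showed that the small Seshadri constants of adjoint
bundles on surfaces are confined to explicit lists. They left open whether one
entry of their multi-point list, the number $\frac25$, is ever attained. The
subject has since advanced in other directions. Murayama extended the one-point
bound to all characteristics and R\"osler studied threefolds (see \cite{Ros} for
both), a proof of Fujita's freeness conjecture has appeared \cite{OAI}, and
irrational Seshadri constants have been found \cite{LU,Rol}. This note concerns
which entries of the lists occur.

The results are as follows.
\begin{enumerate}
\renewcommand\labelenumi{(\theenumi)}
\item
   The values $\frac34$ and $\frac45$ are one-point Seshadri constants of
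   canonical bundles of smooth surfaces (Theorem~\ref{one}).
\item
   The value $\frac25$ is attained. This answers the question of Bauer and
   Szemberg and determines, for every $r\ge2$, the set of adjoint $r$-point
   Seshadri constants below $\frac1r$ on surfaces (Theorem~\ref{multi}).
\item
   The value $\frac25$ forces $L\equiv0$, $K_X^2=1$ and $p_g(X)\le1$
   (Proposition~\ref{structure}).
\item
   In dimension $n$ the value $\frac1{r+g}$ occurs whenever
   $1\le g\le\min(r,\frac n2+1)$ (Proposition~\ref{higher}).
\end{enumerate}

These results fall short of the problems that motivated them: Demailly's question
\cite[Question 6.9]{Dem} for a fixed complex surface, and a bound depending only
on the dimension for the very ampleness of $K_X+mL$. Neither is settled here.
What is proved completes one part of \cite{BS} and is more modest in scope than
that paper.

All varieties are defined over $\CC$.

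\section{Seshadri curves on canonically polarized surfaces}

We first write down a singular curve and then find a smooth surface containing
it. This order of construction is taken from \cite[Example 5.8]{BS}. The
surfaces are the complete intersections of two sextics in
$$
   \PP=\PP(1,2,2,3,3)\ ,
$$
known from the work of Kynev, Catanese \cite{Cat} and Todorov on surfaces with
$K^2=p_g=1$. Denote the coordinates by $x,y_1,y_2,z,w$, and put
$$
   \Sigma=\{x=z=w=0\}\cup\{x=y_1=y_2=0\}\ .
$$
Over $\PP\setminus\Sigma$ the defining action of $\CC^*$ is free. Hence this open
set is smooth, $\calo(1)$ is invertible on it, and its canonical bundle is
$\calo(-11)$.

\begin{lemma}\label{extend}
Let $F_1,F_2$ be forms of degree $6$ without a common zero on $\Sigma$, and let
$H$ be a form of degree $d\in\{2,3,4\}$. Suppose that the scheme
$$
   C=\{F_1=F_2=H=0\}
$$
is an integral curve whose Zariski tangent spaces have dimension at most $2$.
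Then there is a smooth projective surface $X$ with $K_X$ ample, $K_X^2=1$ and
$C\in|dK_X|$.
\end{lemma}

\begin{proof}
Choose general forms $g_1,g_2$ of degree $6-d$ and put
$$
   X=\{F_1+g_1H=F_2+g_2H=0\}\ .
$$
Being disjoint from $\Sigma$ is an open condition on $(g_1,g_2)$ which holds at
$(0,0)$, so $X\cap\Sigma=\varnothing$. Moreover $X\cap\{H=0\}=C$ as schemes.

The forms of degree $6-d$ have no common zero outside $\Sigma$. By Bertini's
theorem, $X\setminus C$ is therefore smooth of dimension $2$.

At a point $p\in C$, the differentials of the two equations of $X$ are
$$
   dF_1+g_1(p)\,dH \quad\text{and}\quad dF_2+g_2(p)\,dH\ .
$$
If $C$ is smooth at $p$, then $dF_1,dF_2,dH$ are independent, and so are these
two differentials. If $p$ is one of the finitely many singular points of $C$,
then $dF_1,dF_2,dH$ span a plane. The expression
$$
   dF_1\wedge dF_2+a\,dH\wedge dF_2+b\,dF_1\wedge dH
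$$
is then non-zero for general $(a,b)$, in particular for
$(a,b)=(g_1(p),g_2(p))$.

Thus $X$ is a smooth surface. It is connected, being a complete intersection of
positive dimension. Adjunction gives $K_X=\calo_X(12-11)=\calo_X(1)$, and
$K_X^2=\frac{6\cdot6}{2\cdot2\cdot3\cdot3}=1$.
\end{proof}

The next lemma is the standard way of recognizing a curve that computes a
Seshadri constant.

\begin{lemma}\label{compute}
Let $N$ be an ample line bundle on a smooth projective surface with $N^2=1$. Let
$C\in|dN|$ be an integral curve with multiplicities $m_i\ge d$ at distinct points
$x_1,\dots,x_r$. Then
$$
   \eps(N;x_1,\dots,x_r)=\frac d{m_1+\dots+m_r}\ .
$$
\end{lemma}

\begin{proof}
The curve $C$ has the stated quotient, which is at most $1$. Every other
irreducible curve $D$ satisfies
$$
   d\,N\cdot D=C\cdot D\ge\sum_i m_i\mult_{x_i}D\ge d\sum_i\mult_{x_i}D\ ,
$$
so its quotient is at least $1$.
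\end{proof}

\section{One-point Seshadri constants of adjoint line bundles on surfaces}

We recall the restriction in the one-point case \cite[Theorem 4.1]{BS}.

\begin{theorem}[Bauer--Szemberg]
Let $N$ be an ample adjoint line bundle on a smooth projective surface. If
$\eps(N;x)<1$, then $\eps(N;x)=\frac{m-1}m$ for an integer $m\ge2$.
\end{theorem}

The examples in \cite{BS} have $m=2$. We show that the list is attained further
along.

\begin{theorem}\label{one}
For $m=4$ and for $m=5$ there exist a smooth projective surface $X$ with $K_X$
ample and a point $x_1\in X$ such that
$$
   \eps(K_X;x_1)=\frac{m-1}m\ .
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{extend} and \ref{compute}, it suffices to find data $F_1,F_2,H$ as
in Lemma~\ref{extend}, with $d=m-1$, such that $C$ has a point of multiplicity
$m$. In both cases the part of $C$ in the chart $x=1$ will be a plane curve, and
$C$ will meet $\{x=0\}$ in finitely many points at which it is a smooth curve.
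The condition on tangent spaces then holds automatically, and $C$ is integral as
soon as its affine equation is irreducible.

\medskip
\emph{The case $m=4$.} Put
$$
   l=y_1,\qquad q=y_1y_2,\qquad c=y_1^3+y_2^3\ ,
$$
and take
$$
   H=w,\qquad F_1=w^2+x^3z-x^4l-x^2q-c,\qquad F_2=z^2-x^2l^2-2lq\ .
$$
Since $c$ and $lq$ are coprime, $F_1$ and $F_2$ have no common zero on $\Sigma$.

The points of $C$ with $x=0$ satisfy $w=c=0$ and $z^2=2lq\ne0$. There are finitely
many. At each of them
$$
   dH=dw,\qquad dF_1=-dc,\qquad dF_2=2z\,dz-2\,d(lq)
$$
are independent, because $c$ has simple roots.

In the chart $x=1$ we eliminate $w=0$ and $z=l+q+c$, and obtain the plane curve
$$
   f=(q^2+2lc)+2qc+c^2=0\ .
$$
The three summands are non-zero and homogeneous of degrees $4,5,6$ in $y_1,y_2$.
So the origin has multiplicity $4$.

The summands have no common factor, so $f$ has no non-constant homogeneous
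factor. A factorization of $f$ would therefore induce a non-trivial factorization
of the quadratic polynomial
$$
   t^{-4}f(ty_1,ty_2)=(q^2+2lc)+2qc\,t+c^2t^2
$$
over $\CC(y_1,y_2)$. Its discriminant is $-8lc^3$, which is not a square. Hence
$f$ is irreducible.

\medskip
\emph{The case $m=5$.} Put
\begin{align*}
   s&=y_1y_2, & p_1&=y_1+y_2,\\
   p_2&=2y_1^2+y_1y_2-2y_2^2, & p_3&=-2(y_1^3-2y_1y_2^2+y_2^3)\ .
\end{align*}
We have $p_2-s=2p_1(y_1-y_2)$ and $p_3=-(y_1-y_2)(p_2+s)$. It follows that
\begin{equation}\label{relation}
   p_2^2-s^2+2p_1p_3=0\ ,
\end{equation}
and one checks from these formulas that $p_3$ is coprime to $s$, $p_1$ and $p_2$.
Take
\begin{align*}
   H&=xw-s,\\
   F_1&=x^3z-w^2+\tfrac12x^6-x^4p_1-x^2p_2-p_3,\\
   F_2&=z^2-\tfrac14x^6+x^4p_1-x^2(p_1^2-p_2)-(2p_1p_2-p_3)\ .
\end{align*}
As $p_3$ and $p_1p_2$ are coprime, $F_1$ and $F_2$ have no common zero on
$\Sigma$.

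The points of $C$ with $x=0$ satisfy
$$
   s=0,\qquad w^2=-p_3,\qquad z^2=2p_1p_2-p_3\ .
$$
For $(y_1,y_2)=(1,0)$ this gives $(w^2,z^2)=(2,6)$, and for $(y_1,y_2)=(0,1)$ it
gives $(w^2,z^2)=(2,-2)$. At these points $dH=-ds\ne0$ and $zw\ne0$, so
$dH,dF_1,dF_2$ are independent.

In the chart $x=1$ we eliminate $w=s$ and $z=-\frac12+p_1+p_2+p_3+s^2$. In $F_2$
the terms of degree at most $3$ then cancel, and the term of degree $4$ vanishes
by \eqref{relation}. What remains is the plane curve
$$
   f=2(p_1s^2+p_2p_3)+(p_3^2+2p_2s^2)+2p_3s^2+s^4=0\ .
$$
The four summands are homogeneous of degrees $5,6,7,8$. The first does not vanish
at either zero of $s$. So the origin has multiplicity $5$, and $f$ has no
non-constant homogeneous factor.

As before, it remains to show that the cubic $t^{-5}f(ty_1,ty_2)$ is irreducible
over $\CC(y_1,y_2)$. Multiplying by $s^2$ and substituting $R=s^2t+p_3$ turns it
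into
\begin{equation}\label{cubic}
   R^3-p_3R^2+2p_2s^2R+2p_1s^4\ .
\end{equation}
This polynomial is monic, and homogeneous when $R$ is given degree $3$. So a root
$R\in\CC(y_1,y_2)$ would be a cubic form dividing $p_1s^4$.

If $R$ has order $e$ along $y_i=0$, then the four terms of \eqref{cubic} have
orders $3e$, $2e$, $e+2$ and $4$. The minimum must be attained twice, which forces
$e\in\{0,2\}$. Hence $R=\lambda p_1y_1^2$ or $R=\lambda p_1y_2^2$ with
$\lambda\ne0$.

In the first case, reducing \eqref{cubic} modulo $y_2^2$ gives
$R\equiv p_3\pmod{y_2^2}$, that is,
$$
   \lambda(y_1^3+y_1^2y_2)=-2y_1^3\ .
$$
In the second case, reducing modulo $y_1^2$ gives
$$
   \lambda(y_2^3+y_1y_2^2)=-2y_2^3+4y_1y_2^2\ .
$$
Both are impossible, so $f$ is irreducible.
\end{proof}

\section{Multi-point Seshadri constants of adjoint line bundles}

For $r\ge2$, let $S_r$ be the set of all numbers $\eps(N;x_1,\dots,x_r)<\frac1r$,
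where $N$ is an ample adjoint line bundle on a smooth projective surface. The
following is \cite[Theorem 5.7]{BS}, together with the examples after it.

\begin{theorem}[Bauer--Szemberg]\label{BSmulti}
For $r\ge3$ one has $S_r=\{\frac1{r+2},\frac1{r+1}\}$. For $r=2$ one has
$$
   \{\tfrac14,\tfrac13\}\subset S_2\subset\{\tfrac14,\tfrac13,\tfrac25\}\ .
$$
\end{theorem}

We first determine where the undecided value can occur.

\begin{proposition}\label{structure}
Let $X$ be a smooth projective surface and $L$ a nef line bundle with $N=K_X+L$
ample. Suppose that $\eps(N;x_1,x_2)=\frac25$. Then
$$
   L\equiv0,\qquad K_X^2=1,\qquad p_g(X)\le1\ .
$$
The constant is computed by a rational curve $C\equiv2K_X$ whose multiplicities
at the two points are $3$ and $2$.
\end{proposition}

\begin{proof}
Since $\frac25<\sqrt{N^2/2}$, the constant is computed by an irreducible curve
$C$. Indeed, by Riemann--Roch there is an effective $\mathbb Q$-divisor
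numerically equivalent to $N$ with multiplicity at least $\frac12$ at both points,
and every curve of quotient less than $\frac12$ is one of its components.

Write $N\cdot C=2k$ and $m_1+m_2=5k$, where $m_i=\mult_{x_i}C$ and $m_1\ge m_2$.
As in \cite{BS}, the index theorem gives $C^2\le4k^2/N^2$, and the nefness of $L$
gives $K_X\cdot C\le2k$. Therefore
$$
   \frac{25k^2}4-\frac{5k}2\le\binom{m_1}2+\binom{m_2}2\le p_a(C)\le2k^2+k+1\ .
$$
This forces $k=1$, and then $(m_1,m_2)=(3,2)$ and $p_a(C)=4$. In particular $C$ is
rational.

Equality holds in both estimates, so $C^2=4$, $N^2=1$ and $L\cdot C=0$. By the
equality case of the index theorem, $C\equiv2N$. Thus $L\cdot N=0$, and since
$L^2\ge0$ we get $L\equiv0$.

If $p_g(X)\ge2$, some $D\in|K_X|$ passes through $x_1$. It does not contain $C$,
because $K_X\cdot D=1<K_X\cdot C$. Then $2=D\cdot C\ge m_1=3$, a contradiction.
\end{proof}

The surfaces of degree $10$ in $\PP(1,1,2,5)$ used in \cite{BS} have $p_g=2$, so
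they cannot give the value $\frac25$. The surfaces of Lemma~\ref{extend} do.

\begin{theorem}\label{multi}
There exist a smooth projective surface $X$ with $K_X$ ample and points
$x_1,x_2\in X$ such that
$$
   \eps(K_X;x_1,x_2)=\frac25\ .
$$
Consequently $S_2=\{\frac14,\frac13,\frac25\}$.
\end{theorem}

\begin{proof}
Take
$$
   H=y_2,\qquad F_1=z^2-y_1^3,\qquad F_2=w^2-y_1^3+3x^2y_1^2-2x^3z-y_2^3\ .
$$
The forms $F_1$ and $F_2$ have no common zero on $\Sigma$. The points of $C$ with
$x=0$ satisfy $y_2=0$ and $z^2=w^2=y_1^3\ne0$. There are finitely many, and at
each the Jacobian of $(H,F_1,F_2)$ with respect to $(y_2,z,w)$ is invertible.

In the chart $x=1$, writing $y=y_1$, the curve is
$$
   z^2=y^3,\qquad w^2=y^3-3y^2+2z\ .
$$
It is a flat double cover of the cuspidal cubic. With $y=t^2$ and $z=t^3$, the
second equation becomes
\begin{equation}\label{cover}
   w^2=t^3(t-1)^2(t+2)\ .
\end{equation}
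The right-hand side is not a square in $\CC(t)$, so $C$ is integral.

Eliminating $z$ identifies the affine part of $C$ with the plane curve
$$
   (w^2+3y^2-y^3)^2=4y^3\ .
$$
So all tangent spaces of $C$ have dimension at most $2$, and the origin $x_1$ is a
triple point. Near $t=1$ the cubic is smooth with local parameter $t-1$, and
\eqref{cover} shows that $C$ has a node $x_2$ at $(y,z,w)=(1,1,0)$.

Lemma~\ref{extend} gives a smooth surface $X$ with $K_X$ ample, $K_X^2=1$ and
$C\in|2K_X|$. By Lemma~\ref{compute},
$$
   \eps(K_X;x_1,x_2)=\frac2{3+2}\ .
$$
The last assertion follows from Theorem~\ref{BSmulti}.
\end{proof}

In higher dimension the list of values below $\frac1r$ gets longer. The following
construction extends \cite[Example 5.8]{BS}, which is the case $n=g=2$.

\begin{proposition}\label{higher}
Let $n\ge2$, and let $g$ and $r$ be integers with
$1\le g\le\min(r,\frac n2+1)$. Then there exist a smooth projective variety $X$ of
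dimension $n$, a nef line bundle $L$ with $K_X+L$ ample, and points
$x_1,\dots,x_r\in X$ such that
$$
   \eps(K_X+L;x_1,\dots,x_r)=\frac1{r+g}\ .
$$
\end{proposition}

\begin{proof}
Work in $\PP(1^n,2,2g+1)$, with coordinates $t_1,\dots,t_{n-1},y,z,w$. Let $X$ be
the hypersurface
$$
   w^2=z\prod_{i=1}^g(z-iy^2)^2+\sum_{k=1}^{n-1}t_kh_k\ ,
$$
where the $h_k$ are general forms of degree $4g+1$. It avoids the two singular
points of the ambient space, so $N=\calo_X(1)$ is an ample line bundle.

The curve $C=X\cap\{t_1=\dots=t_{n-1}=0\}$ is integral, and $N\cdot C=1$. Its
singularities are the $g$ nodes $x_1,\dots,x_g$ given by $y=1$, $z=i$, $w=0$.

By Bertini's theorem $X$ is smooth away from $C$. It is smooth at the smooth
points of $C$, since $C$ is cut out on it by $n-1$ equations. It is smooth at the
nodes, since $h_1$ does not vanish there. Adjunction gives $K_X=(2g-1-n)N$. Hence
$N=K_X+L$, where $L=(n+2-2g)N$ is nef.

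Choose distinct smooth points $x_{g+1},\dots,x_r$ of $C$. Then $C$ has quotient
$\frac1{r+g}$. For any other irreducible curve $D$, some divisor $\{t_k=0\}$ does
not contain $D$. This divisor passes through all the $x_i$, so
$N\cdot D\ge\sum_i\mult_{x_i}D$. Thus $C$ computes the Seshadri constant.
\end{proof}

The exact set of integers $m$ for which $\frac{m-1}m$ is the one-point Seshadri
constant of an adjoint bundle on a surface is not determined here.

\end{document}
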